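\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\leftrightarrows}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\capP}{cap_{pos}}
\DeclareMathOperator{\capN}{cap_{nondeg}}
\DeclareMathOperator{\capS}{cap_{exp-stab}}

\begin{document}

\title{Why slope $-1$? A short proof of the classification of\\
small multistationary reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
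Joshi and Shiu determined which mass-action networks with one species or at most
two reactions admit multiple nondegenerate positive steady states. For two
reactions, their answer is a sign condition with one exception, which involves a
segment of slope $-1$. We give a short, self-contained proof of this
classification. We describe a pair of steady states by the logarithms $\mu_i$ of
the ratios of their coordinates. The sign condition then says that a certain
hyperplane meets an orthant, and the exception occurs exactly when this hyperplane
is $\mu_i=\mu_j$. In the remaining cases we write down two nondegenerate steady
states, by one argument for any number of species.
\end{abstract}

\section{Introduction}

A reaction network can act as a switch only if it has more than one steady state.
Nondegenerate steady states matter most, because they survive small changes to the
system. This note concerns the first cases of the problem of finding them.

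\begin{question}\label{q:main}
Among networks with one species or at most two reactions, which ones admit
multiple nondegenerate positive steady states, and why?
\end{question}

\noindent
Joshi and Shiu identified these networks~\cite[Theorems 3.6 and 5.2]{JS}.
Informally, their main theorem is as follows.
{\em
\begin{enumerate}
\item A one-species network is nondegenerately multistationary exactly when three
of its reactions, listed by strictly increasing reactant, alternate in direction.
\item One reaction never suffices. Two reactions suffice exactly when they point
in opposite directions and form a zigzag in some coordinate plane, unless there is
only one such plane and the segment joining the reactants has slope $-1$ in it.
\end{enumerate}}
\noindent
Theorems~\ref{thm:one} and~\ref{thm:two} below are the full statements, and we
prove both from the definitions.

Most of the work in~\cite{JS} goes into the second item. Two-species networks are
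settled first, by a case analysis of how a line meets the graph of a power
function \cite[Theorem 4.8]{JS}. Two reductions then remove inessential species.
Finally, three or more species are handled by a second-derivative test, which
needs a further two-case perturbation lemma \cite[Lemma 5.7]{JS}.

Later work offers other routes, by way of more general theorems. After results of
Shiu and de Wolff~\cite{SdW} and of Lin, Tang, and Zhang~\cite{LTZ}, Pantea and
Voitiuk classified all nondegenerately multistationary networks with
one-dimensional stoichiometric subspace~\cite{PV}. Their proof analyzes
low-dimensional projections and relies on two inheritance theorems. Tang and Zhang
showed, by perturbing multiple roots, that for a one-dimensional stoichiometric
subspace the steady states can be made nondegenerate, provided that their number
is always finite~\cite{TZ}. Feliu, Henriksson, and Pascual-Escudero obtained a
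result of this kind for two steady states in any dimension, from the generic
geometry of vertically parametrized systems~\cite{FHP}. To apply either of these
last two results to Question~\ref{q:main}, one must still find out which networks
satisfy its hypotheses.

Our proof starts from a classical device of Feinberg~\cite{Fein}: describe two
points $p,q$ of a compatibility class by $\mu=\log q-\log p$. It is well known
that, for binomial steady-state equations, this turns multistationarity into a
sign condition; see P\'erez Mill\'an {\em et al.}~\cite[\S 5]{PDSC} and M\"uller
{\em et al.}~\cite{signs}. Our contribution is to observe that, for two reactions,
the same vector settles {\em nondegeneracy}. The admissible $\mu$ lie on a
hyperplane, and the eigenvalues at $p$ and $q$ are nonzero multiples of the values
of one exponential sum at $\mu$ and $-\mu$. If $\mu$ has distinct coordinates,
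then stretching $\mu$ makes both values nonzero. Such a $\mu$ is available unless
the hyperplane is $\mu_i=\mu_j$, and this is the case of slope $-1$. So we need no
two-species analysis, no second derivatives, no perturbation, and no lifting from
smaller networks.

For one species we keep the approach of~\cite{JS} through Descartes' rule of
signs. A standard interpolation argument for Chebyshev systems~\cite{KS} and the
persistence of simple roots replace the appeals made there to Grabiner's
construction~\cite{Grab} and to the lifting theorem of~\cite{atoms}.

Section~\ref{sec:background} fixes notation. Sections~\ref{sec:one}
and~\ref{sec:two} prove the two parts of the main theorem.
Section~\ref{sec:rev}, which the main theorem does not need, applies the same
device to reversible reactions, and Section~\ref{sec:disc} closes with a question.

\section{Background}\label{sec:background}

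\subsection{Mass-action systems and their steady states}

A {\em reaction network} $G$ with $s$ species is a finite nonempty set of
{\em reactions} $y\to y'$, where $y\neq y'$ lie in $\Z^s_{\ge0}$. We call $y$ the
{\em reactant} and $y'-y$ the {\em reaction vector}. Positive {\em rate constants}
$\kappa_{y\to y'}$ define the mass-action system
\[
\frac{dx}{dt}~=~f(x)~:=~\sum_{y\to y'}\kappa_{y\to y'}\,x^y\,(y'-y)~,
\qquad x^y:=x_1^{y_1}\cdots x_s^{y_s}~.
\]
The reaction vectors span the {\em stoichiometric subspace} $S$. The sets
$(x+S)\cap\R^s_{\ge 0}$ are the {\em compatibility classes}. A {\em positive
steady state} is a zero $x\in\R^s_{>0}$ of $f$. It is {\em nondegenerate} if the
Jacobian $df(x)$ maps $S$ onto $S$, and {\em exponentially stable} if all
eigenvalues of $df(x)|_S$ have negative real part.

\begin{definition}
Let $\capP(G)$ be the supremum, over all rate constants and all compatibility
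classes, of the number of positive steady states in the class. Counting only the
nondegenerate or only the exponentially stable ones gives $\capN(G)$ or
$\capS(G)$. We call $G$ {\em multistationary} if $\capP(G)\ge2$, and
{\em nondegenerately multistationary} if $\capN(G)\ge2$.
\end{definition}

\subsection{Two classical lemmas}

We recall two facts, with their standard proofs.

\begin{lemma}[Descartes' rule of signs]\label{lem:descartes}
If a nonzero real polynomial $g=\sum_a c_ax^a$ has $N$ positive roots, counted
with multiplicity, and its sequence of nonzero coefficients changes sign $V$
times, then $N\le V$.
\end{lemma}

\begin{proof}
This is clear for $V=0$. Otherwise, pick $\alpha$ strictly between the two
exponents at some sign change. The polynomial
$x^{\alpha+1}(x^{-\alpha}g)'=\sum_a(a-\alpha)c_ax^a$ has $V-1$ sign changes and,
by Rolle's theorem, at least $N-1$ positive roots with multiplicity. Now use
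induction on $V$.
\end{proof}

For $0\ne v\in\R^s$, a {\em $v$-pair} consists of points $p,q\in\R^s_{>0}$ with
$q-p=cv$ for some $c>0$. Its {\em log-ratio} is the vector $\mu$ with
$\mu_i=\log(q_i/p_i)$. Signs of vectors are taken coordinatewise, in $\{+,0,-\}$.

\begin{lemma}[cf.~\cite{Fein}]\label{lem:pair}
The log-ratios of $v$-pairs are exactly the vectors $\mu$ with
$\sign(\mu)=\sign(v)$.
\end{lemma}

\begin{proof}
The numbers $\log(q_i/p_i)$ and $q_i-p_i$ have the same sign. Conversely, given
such a $\mu$, set
\begin{equation}\label{eq:pq}
p_i:=\frac{v_i}{e^{\mu_i}-1}\quad(\text{or } p_i:=1 \text{ if } v_i=0)~,
\qquad q_i:=e^{\mu_i}p_i~.
\end{equation}
Then $p$ and $q$ are positive, and $q-p=v$.
\end{proof}

\section{Networks with one reaction or one species}\label{sec:one}

\subsection{Main result}

A reaction $aA\to bA$ points {\em right} if $b>a$ and {\em left} if $b<a$.

\begin{definition}
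A {\em $T$-alternating subnetwork} of a one-species network $G$ consists of $T+1$
reactions $a_jA\to b_jA$ of $G$, with $a_0<a_1<\dots<a_T$, whose directions
alternate. We call $G$ {\em two-sided} if each of its reactants has both a
right-pointing and a left-pointing reaction.
\end{definition}

For instance, $\{0\lra A,~2A\to3A\}$ is $2$-alternating, and
$\{0\leftarrow A\to2A\}$ is two-sided. In the language of~\cite{JS}, two-sided
means that every entry of the arrow diagram is the two-headed arrow.

\begin{theorem}[Classification for one reaction or one species
{\cite[Theorem 3.6]{JS}}]\label{thm:one}
~
\begin{enumerate}
\item The networks $\{y\to y'\}$ and $\{y\lra y'\}$ are never multistationary.
\item A one-species network $G$ is multistationary if and only if it is two-sided
or has a $2$-alternating subnetwork. In addition, for every $T\ge2$:
\begin{enumerate}[(a)]
\item $\capP(G)=\infty$ if and only if $G$ is two-sided. When there are infinitely
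many positive steady states, all of them are degenerate.
\item $\capN(G)\ge T$ if and only if $G$ has a $T$-alternating subnetwork.
\item If $G$ has a $T$-alternating subnetwork whose first reaction points right
(respectively, left), then $\capS(G)\ge\lceil T/2\rceil$ (respectively,
$\capS(G)\ge\lfloor T/2\rfloor$).
\end{enumerate}
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:one}}

\begin{proof}
For part 1, let $v=y'-y$. A single reaction has no positive steady state. For
$y\lra y'$, the monomial $x^v$ takes the same value at all positive steady states.
But $\log x^v$ has derivative $\sum_iv_i^2/x_i>0$ in the direction $v$, so each
class contains at most one of them.

For part 2, we count the positive roots of
\[
f(x)=\sum_ac_ax^a~,\qquad c_a=\sum_{b\,:\,aA\to bA}\kappa_{aA\to bA}\,(b-a)~.
\]
There are infinitely many exactly when $f\equiv0$, and then all are degenerate.
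The $c_a$ involve disjoint sets of rate constants, so they can all be made zero
exactly when $G$ is two-sided. This proves~(a).

If $f\not\equiv0$ has at least $T$ positive roots, then Lemma~\ref{lem:descartes}
gives $T+1$ coefficients $c_a$ of alternating signs. Each has a summand of its own
sign, and the corresponding reactions form a $T$-alternating subnetwork. This
proves $\Rightarrow$ in (b) and, with the previous paragraph, $\Rightarrow$ in the
first assertion of part 2.

Conversely, let the reactions $a_jA\to b_jA$ form a $T$-alternating subnetwork.
Solving $T$ homogeneous linear equations in $T+1$ unknowns gives a nonzero
polynomial
\[
g(x)=\sum_{j=0}^Td_jx^{a_j}\qquad\text{with}\qquad g(1)=g(2)=\dots=g(T)=0~.
\]
By Lemma~\ref{lem:descartes}, the $d_j$ are nonzero and alternate in sign, the
roots $1,\dots,T$ are simple, and $g$ has no other positive roots. After replacing
$g$ by $-g$ if needed, all the numbers $d_j/(b_j-a_j)$ are positive. Use them as
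rate constants for the subnetwork, and give every other reaction the rate constant
$\epsilon$. Then $f=g+\epsilon h$ for a fixed polynomial $h$. By the implicit
function theorem, for small $\epsilon>0$ there is a root of $f$ near each
$k=1,\dots,T$ at which $f'$ has the sign of $g'(k)$. As $g$ has the sign of $d_0$
on $(0,1)$, this is the sign of $(-1)^k(b_0-a_0)$. This proves (c) and
$\Leftarrow$ in (b). Finally, $\Leftarrow$ in the first assertion follows from (a)
and~(b).
\end{proof}

\section{Networks with two reactions}\label{sec:two}

\subsection{Main result}

In this section $G=\{y\to y',~\wt y\to\wt y'\}$ has any number of species, and we
write
\[
v:=y'-y~,\qquad w:=\wt y-y~,\qquad \beta:=(v_1w_1,\dots,v_sw_s)~.
\]
We call $\beta$ {\em mixed} if it has both a positive and a negative coordinate.

\begin{theorem}[Classification for two reactions
{\cite[Theorems 5.1 and 5.2]{JS}}]\label{thm:two}
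The network $G$ is nondegenerately multistationary if and only if
\begin{enumerate}
\item[\textup{(C1)}] $v=-\lambda(\wt y'-\wt y)$ for some $\lambda>0$,
\item[\textup{(C2)}] $\beta$ is mixed, and
\item[\textup{(C3)}] if $\beta$ has exactly two nonzero coordinates $\beta_i$ and
$\beta_j$, then $w_j/w_i\neq-1$.
\end{enumerate}
It is multistationary if and only if \textup{(C1)} holds and $\beta$ is zero or
mixed.
\end{theorem}

\begin{remark}
Suppose that $\beta_i\beta_j\ne0$, and project to the $(i,j)$-plane. Under (C1),
both reactions have slope $v_j/v_i$. The segment joining the reactants (the
{\em reactant polytope}) has slope $w_j/w_i$. The four zigzags of~\cite{JS} are
the pictures in which these two slopes have opposite signs, that is,
$\beta_i\beta_j<0$. So (C2) asks for a zigzag, and (C3) excludes a lone zigzag of
slope $-1$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:two}}

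Let $I:=\{i\mid\beta_i\ne0\}$. On $\R^I$ we define a subspace, an open orthant,
and a function:
\[
H:=\Big\{\mu~\Big|~\sum_{i\in I}w_i\mu_i=0\Big\}~,\qquad
\OO:=\{\mu\mid v_i\mu_i>0\text{ for all }i\in I\}~,\qquad
E(\mu):=\sum_{i\in I}w_i(e^{\mu_i}-1)~.
\]
(If $I$ is empty, then $H=\OO=\R^I$ is a point and $E=0$.)

\begin{lemma}\label{lem:key}
Assume \textup{(C1)}. Then $G$ is multistationary if and only if $H\cap\OO$ is
nonempty, and is nondegenerately multistationary if and only if
$E(\mu)E(-\mu)\neq0$ for some $\mu\in H\cap\OO$.
\end{lemma}

\begin{proof}
Let $\kappa$ and $\wt\kappa$ be the rate constants. Then $S=\R v$ and
\[
f(x)=\kappa x^y(1-Kx^w)\,v~,
\]
where $K:=\wt\kappa/(\lambda\kappa)$ can be any positive number. So a positive $x$
is a steady state exactly when $Kx^w=1$, and in that case
\begin{equation}\label{eq:eig}
df(x)\,v~=~-\kappa x^y\Big(\sum_{i\in I}\frac{w_iv_i}{x_i}\Big)\,v~.
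\end{equation}

Up to order, two distinct positive points in one class are the same thing as a
$v$-pair $p$, $q=p+cv$. By Lemma~\ref{lem:pair}, the log-ratios of such pairs,
restricted to $I$, are exactly the vectors $\mu\in\OO$. Some $K$ makes both points
steady states if and only if $p^w=q^w$. This means that $\mu\in H$, because each
$i\notin I$ has $w_i=0$ or $p_i=q_i$. Finally,
\[
\frac{cv_i}{p_i}=e^{\mu_i}-1\qquad\text{and}\qquad
\frac{cv_i}{q_i}=1-e^{-\mu_i}~,
\]
so the sum in~\eqref{eq:eig} equals $E(\mu)/c$ at $p$ and $-E(-\mu)/c$ at $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
At a positive steady state the two terms of $f$ cancel, which forces (C1). So we
assume (C1) and apply Lemma~\ref{lem:key}.

As $\mu$ ranges over $\OO$, the terms $w_i\mu_i$ range independently over all
numbers with the sign of $\beta_i$. Hence $H\cap\OO\ne\emptyset$ exactly when
$\beta$ is zero or mixed. This is the criterion for multistationarity. If
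$\beta=0$, then $E=0$; so (C2) is necessary for nondegenerate multistationarity,
and we now assume it. Since $w_i\ne0$ for all $i\in I$, we see that
\begin{center}
{\em \textup{(C3)} fails if and only if $H$ is one of the hyperplanes
$\{\mu_i=\mu_j\}$, where $i\ne j$.}
\end{center}

If (C3) fails, then $E(\mu)=w_i(e^{\mu_i}-e^{\mu_j})$ vanishes on $H$, so $G$ is
not nondegenerately multistationary.

If (C3) holds, then the hyperplanes $\{\mu_i=\mu_j\}$ meet $H$ in finitely many
proper subspaces of $H$. These cannot cover the nonempty open subset $H\cap\OO$ of
$H$. So some $\mu\in H\cap\OO$ has distinct coordinates, which are nonzero because
$\mu\in\OO$. Then
\[
E(t\mu)~=~\sum_{i\in I}w_i\,e^{\mu_it}~-~\Big(\sum_{i\in I}w_i\Big)e^{0\cdot t}
\]
is a nontrivial combination of exponentials with distinct exponents. One nonzero
term dominates as $t\to+\infty$, and one dominates as $t\to-\infty$. Thus
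$E(t\mu)E(-t\mu)\ne0$ for all large $t>0$. As $t\mu\in H\cap\OO$, the network is
nondegenerately multistationary.
\end{proof}

This completes the proof of the main theorem. Formula~\eqref{eq:pq} gives the two
steady states explicitly.

\begin{example}
For $\{2C\to A+B+3C,~A+B+C\to0\}$, we have $v=(1,1,1)$ and $w=\beta=(1,1,-1)$.
Both zigzags have slope $-1$, but $H=\{\mu_3=\mu_1+\mu_2\}$ is not of the form
$\{\mu_i=\mu_j\}$. The vector $\mu=(\log2,\log3,\log6)$ has $E(\mu)=-2$ and
$E(-\mu)=-1/3$. It yields the nondegenerate steady states
$p=(1,\frac12,\frac15)$ and $q=(2,\frac32,\frac65)$, for the rate constants
$\kappa=5$ and $\wt\kappa=2$. If we delete the species $B$, then $H$ becomes
$\{\mu_1=\mu_3\}$, and only degenerate multistationarity remains.
\end{example}

\section{Networks with reversible reactions}\label{sec:rev}

Joshi and Shiu also decide multistationarity when one or both of the reactions are
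reversible. For this they rely on results of Boros, obtained from the deficiency
one algorithm (see the account in \cite[\S5]{JS}). Lemma~\ref{lem:pair} gives
these criteria directly.

\begin{theorem}[Classification for reversible reactions; Boros, and
{\cite[Theorems 5.8 and 5.12]{JS}}]\label{thm:rev}
Let $v=y'-y$ and $\wt v=\wt y'-\wt y$.
\begin{enumerate}
\item The three-reaction network $\{y\lra y',~\wt y\to\wt y'\}$ is multistationary
if and only if $v$ and $\wt v$ are parallel and, for some $i$, either
$\max\{y_i,y_i'\}<\wt y_i<\wt y_i'$ or $\wt y_i'<\wt y_i<\min\{y_i,y_i'\}$.
\item The four-reaction network $\{y\lra y',~\wt y\lra\wt y'\}$ is multistationary
if and only if $v$ and $\wt v$ are parallel and, for some $i$, the closed
intervals with endpoints $y_i,y_i'$ and $\wt y_i,\wt y_i'$ have positive length
and are disjoint.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $v$ and $\wt v$ are not parallel. In case 1 there is no positive
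steady state. In case 2 we argue as Horn and Jackson did~\cite{HJ}. Each
reversible pair must balance separately, so the log-ratio $\mu$ of two distinct
positive steady states $p,q$ is orthogonal to $v$ and $\wt v$. As
$\langle\mu,q-p\rangle>0$, we get $q-p\notin S$.

Now let $v$ and $\wt v$ be parallel, and swap $y$ and $y'$ if needed so that (C1)
holds. Fix a $v$-pair $p,q$ with log-ratio $\mu$. To a reaction $z\to z+\ell v$
with rate constant $\kappa$, assign the {\em value} $e^{\langle z,\mu\rangle}$ and
the {\em weight} $|\ell|\kappa p^z$; the weights can be any positive numbers. The
{\em forward} reactions ($\ell>0$) have reactants $y$ and, in case 2, $\wt y'$.
The {\em backward} ones have reactants $y'$ and $\wt y$. Both $p$ and $q$ are
steady states exactly when these two groups have the same total weight and the
same weighted mean value.

Since $\langle v,\mu\rangle>0$, the value at $y$ is less than that at $y'$, and
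(in case 2) the value at $\wt y'$ is less than that at $\wt y$. If no forward
value exceeds a backward value, the forward mean is therefore always strictly
smaller. Otherwise the difference of the means takes both signs as the weights
vary, so it can be made zero, and we can rescale one group to match the total
weights. Hence the network is multistationary if and only if some $\mu$ with
$\sign(\mu)=\sign(v)$ satisfies $\langle\wt y-y,\mu\rangle<0$ or, in case 2,
$\langle\wt y'-y',\mu\rangle>0$. Equivalently, for some $i$,
\[
v_i(\wt y_i-y_i)<0\qquad\text{or, in case 2,}\qquad v_i(\wt y_i'-y_i')>0~.
\]
By (C1), the first inequality says that $(y_i',y_i,\wt y_i,\wt y_i')$ is strictly
monotone, and the second says that $(y_i,y_i',\wt y_i',\wt y_i)$ is. As $v$ and
$\wt v$ point in opposite directions, these are the stated conditions.
\end{proof}

\section{Discussion}\label{sec:disc}

We can now answer the ``why'' in Question~\ref{q:main}. A lone zigzag of slope
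$-1$ forces the two relevant concentrations to change by the same factor between
any two steady states of a class, and then their contributions to the
eigenvalue~\eqref{eq:eig} cancel. For every other mixed $\beta$, the factors can
be chosen distinct. Section~\ref{sec:two} never uses that $v$ and $w$ are integer
vectors, so its proof also applies to power-law kinetics with real exponents.

Our method follows only two steady states, so it does not address multistability
of two-reaction networks. It may, however, extend to more reactions.

\begin{question}
Can the weights of Section~\ref{sec:rev}, together with a suitable choice of
$\mu$, give a comparably short proof of the classification in~\cite{PV} for all
networks with one-dimensional stoichiometric subspace?
\end{question}

\end{document}
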